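\documentclass[letterpaper,aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Meson-mixing limits on right-handed neutrino production via doublet leptoquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Leptoquarks (LQs) that couple only to a quark and a right-handed neutrino (RHN) escape the standard LHC searches. For unit coupling, RHN pair production at the high-luminosity LHC is projected to reveal the second-generation scalar doublet up to $1.9$ TeV and the vector doublet up to $2.5$--$3.0$ TeV. In this paper, we show that existing kaon and $D$-meson mixing data reach well beyond these masses. The vector is the difficult case, since its box diagram diverges without an ultraviolet completion. We derive two lower bounds on its mixing amplitude, each valid for any gauge group and any pattern of symmetry breaking, under stated conditions on the flavour structure and the spectrum. If the vector couples to one quark doublet only, closure of the gauge algebra forces a tree-level amplitude. At unit coupling, perturbative completions then need a mass above $13$ TeV for every alignment within the first two generations. If heavier neutrinos cancel this amplitude, a one-loop bound still gives $5.6$ TeV. The scalar limit is $3.4$ TeV. For the alignments used in the collider projection, the limits exceed the discovery reach by factors of three to nine, and they grow as the square of the coupling.
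\end{abstract}
\maketitle

\section{Introduction}
\noindent
Neutrino masses call for an extension of the Standard Model (SM). The inverse seesaw mechanism (ISM)~\cite{Mohapatra:1986aw,Mohapatra:1986bd} supplies them with right-handed neutrinos (RHNs) that can be lighter than a TeV. Being gauge singlets, the RHNs are hard to make at the LHC unless they come from a heavier particle. A leptoquark (LQ) is a natural parent because it is coloured~\cite{Das:2017kkm}.

Bhaskar \emph{et al.}~\cite{Bhaskar:2023xkm} studied all LQs that couple a second-generation quark to a RHN. They combined pair production, single production and $t$-channel exchange to estimate the reach of the high-luminosity LHC (HL-LHC). Their best results are for the weak doublets. At unit coupling, the $5\sigma$ reach is $1.9$ TeV for the scalar $\tilde R_2$ and $2.5$--$3.0$ TeV for the vector $\tilde V_2$. For first-generation LQs with large couplings, the projected reach is $3$--$10$ TeV~\cite{Duraikandan:2024kcy}. More recently, Ref.~\cite{Saha:2026} examined same-sign dimuons from a $1$--$4$ TeV $\tilde R_2$ and a Majorana RHN.

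The doublets couple to left-handed quarks, so they cannot be flavour diagonal in both the up and the down sectors. Leurer~\cite{Leurer} used this fact to bound scalar LQs with $K^0$ and $D^0$ mixing, and Blum \emph{et al.}~\cite{Blum:2009sk} gave the argument a general form. The scalar box with heavy fermions is also known~\cite{Arnan:2016cpy,Su:2019tjn}.

For vector LQs, the box is quadratically divergent unless the couplings obey a Glashow-Iliopoulos-Maiani (GIM) condition. One usually assumes this condition~\cite{Davidson:1993qk,Dorsner:2016wpm}, introduces a cutoff~\cite{Barbieri:2015yvd}, or computes in a chosen gauge model~\cite{DiLuzio:2017vat,Fuentes-Martin:2020hvc}. Baker \emph{et al.}~\cite{Baker:2019sli} pointed out that closure of the gauge algebra requires a $Z'$ and a coloron to accompany the $U_1$ LQ.

In this paper, we turn that observation into a lower bound on the mixing amplitude. The bound requires no knowledge of the gauge group, or of the masses and couplings of the companion bosons. We then derive a second bound for completions that remove the tree-level amplitude by a GIM mechanism. To our knowledge, both are new. For the scalar, we apply the known box and extend the argument to nondegenerate RHNs with arbitrary complex couplings. All results are analytic.

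We recall the ISM in Sec.~\ref{sec:ism} and define the models in Sec.~\ref{sec:models}. We derive the bounds in Sec.~\ref{sec:mixing} and compare them with the collider projections in Sec.~\ref{sec:limits}. Section~\ref{sec:conclu} concludes.

\section{The Inverse Seesaw Mechanism}\label{sec:ism}
\noindent
The ISM pairs each $\nu_R$ with a singlet $S_L$,
\begin{equation}
-\mathcal L\supset y_\nu\bar L\widetilde H\nu_R+M_R\,\bar\nu_RS_L+\tfrac12\mu\,\overline{S_L^c}S_L+{\rm H.c.}
\end{equation}
Lepton number is broken only by $\mu\sim$ keV, which is negligible in a loop of TeV-scale particles. We therefore treat the RHNs as Dirac fermions and take $M_{\nu_R}=500$ GeV as the benchmark, as in Ref.~\cite{Bhaskar:2023xkm}. We compute the mixing operators in the limit of unbroken electroweak symmetry. The SM Yukawa couplings then serve only to define the quark mass bases. Our limits do not depend on how the RHNs decay.

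\section{Scalar and Vector Leptoquark Models}\label{sec:models}
\noindent
Let $e$ be a unit vector in flavour space and $Q_e$ the left-handed quark doublet along it. We write $Q_\perp$ for either of the two orthogonal doublets. The components of $e$ are $(e_d,e_s,e_b)$ in the down-quark mass basis and $(e_u,e_c,e_t)$ in the up-quark one. The up-aligned and down-aligned models of Ref.~\cite{Bhaskar:2023xkm} have $e_c=1$ and $e_s=1$, respectively. We denote the LQ mass by $M$ and set $r=M_{\nu_R}^2/M^2<1$.

\subsection{Scalar LQ}
\noindent
The interaction of $\tilde R_2=(\mathbf3,\mathbf2,1/6)$ is renormalisable as it stands:
\begin{equation}\label{eq:LS}
\mathcal L\supset\lambda\,\bar Q_e\tilde R_2\,\nu_R+{\rm H.c.}
\end{equation}

\subsection{Vector LQ}
\noindent
We write the interaction of $\tilde V_2$ in terms of its conjugate, $\chi=(\mathbf3,\mathbf2,1/6)$:
\begin{equation}\label{eq:LV}
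\mathcal L\supset\Lambda\,\bar Q_e\gamma^\mu\chi_\mu\,\nu_R^c+{\rm H.c.}
\end{equation}
A weakly coupled completion must make $\chi$ a gauge boson of a spontaneously broken symmetry~\cite{Cornwall:1974km}. This fixes its extra gluon coupling to the Yang-Mills value, $\kappa=1$ in the convention of Ref.~\cite{Bhaskar:2023xkm}.

\subsection{Completions of the vector model}\label{sec:classes}
\noindent
We consider renormalisable gauge theories in which the new sector singles out $Q_e$ and no other quark. Precisely, the new sector is invariant under a $U(2)$ that rotates the two $Q_\perp$, every new boson is a singlet of this $U(2)$, and the right-handed quarks are treated universally. The gauge group and the vacuum are arbitrary. We study two classes.

\smallskip\noindent$\blacksquare\quad$\underline{Class I:}
The LQ does not couple to $Q_\perp$, just as in Eq.~\eqref{eq:LV}. The spectrum contains no colour sextets and is otherwise unrestricted. In particular, vectorlike quarks are allowed.

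\smallskip\noindent$\blacksquare\quad$\underline{Class II:}
The LQ may couple to $Q_\perp$ with any strength, but only together with fermions of mass $M$ or more. It couples $Q_e$ only to RHNs of mass $M_{\nu_R}$ or less, and $\Lambda^2$ is the sum of these squared couplings. Its decays are thus the same as in Eq.~\eqref{eq:LV}. Apart from heavy vectors coupled to the currents $\bar Q\gamma^\mu Q$, every new boson that couples to a doublet turns it into a colour-singlet fermion with the conserved lepton number of $\nu_R^c$. Any number of further scalar or vector LQs of this kind may be present.

\section{Meson-Mixing Phenomenology}\label{sec:mixing}

\subsection{The experimental constraint}
\noindent
The relevant Hamiltonian is
\begin{equation}
\mathcal H=z_K(\bar d_L\gamma^\mu s_L)^2+z_D(\bar u_L\gamma^\mu c_L)^2+{\rm H.c.}
\end{equation}
Every $U(2)$-invariant flavour tensor is built from $\delta_{ij}$ and $e_ie_j^*$. Only the term with two factors of $e_ie_j^*$ changes flavour by two units. With $SU(2)_L$ invariance, this gives
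\begin{equation}
z_K=C\,(e_de_s^*)^2,\qquad z_D=C\,(e_ue_c^*)^2,
\end{equation}
with a common real coefficient $C$. Each operator has a single colour structure after a Fierz transformation. Hence, we may compute $C$ by giving all four quarks the same colour and isospin index $\alpha$.

Requiring that these terms do not exceed the observed mass differences, Ref.~\cite{Blum:2009sk} obtains
\begin{align}\label{eq:data}
|z_K|&\le\bar z_K=8.8\times10^{-7}~{\rm TeV}^{-2},\nonumber\\
|z_D|&\le\bar z_D=5.9\times10^{-7}~{\rm TeV}^{-2}.
\end{align}
Later charm data favour a smaller mass difference~\cite{HFLAV}, so this input is conservative. We do not use the stronger limits on the imaginary parts.

The two coefficients cannot vanish together~\cite{Leurer,Blum:2009sk}. For two generations, let $Y$ be a Hermitian flavour matrix whose eigenvalues differ by $\delta Y$. Then
\begin{equation}\label{eq:align}
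|Y_{ds}|+|Y_{uc}|\ge\delta Y\,s_Cc_C,
\end{equation}
where $s_Cc_C=\sin\theta_C\cos\theta_C=0.219$ and $\theta_C$ is the Cabibbo angle. To see this, write the traceless part of $Y$ as $\frac12\delta Y\,\hat n\cdot\vec\sigma$. The two entries have moduli $\frac12\delta Y\sin\psi_{d,u}$, where $\psi_{d,u}\le\pi/2$ are the angles between the line along $\hat n$ and the two mass axes. These axes are $2\theta_C$ apart. Therefore $\psi_d+\psi_u\ge2\theta_C$, which implies $\sin\psi_d+\sin\psi_u\ge\sin2\theta_C$.

Taking $Y=ee^\dagger$, we get $|C|\le1/M_0^2$ with
\begin{equation}\label{eq:M0}
M_0=\begin{cases}
\dfrac{s_Cc_C}{\sqrt{\bar z_K}+\sqrt{\bar z_D}}=128~{\rm TeV},&\text{any alignment},\\[10pt]
s_Cc_C/\sqrt{\bar z_K}=233~{\rm TeV},&\text{up-aligned},\\[2pt]
s_Cc_C/\sqrt{\bar z_D}=285~{\rm TeV},&\text{down-aligned}.
\end{cases}
\end{equation}
A small third-generation admixture offers no escape. From $e_u=V_{ud}e_d+V_{us}e_s+V_{ub}e_b$, we find
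\begin{equation}
|e_de_s|+|e_ue_c|\ge e_2\left(|V_{us}|\,e_2-|V_{ub}|\right),
\end{equation}
where $e_2=\min(|e_s|,|e_c|)$. For $e_2\ge0.95$, the right side is at most about $9\%$ below $s_Cc_C$.

\subsection{The scalar doublet}
\noindent
The box diagram (Appendix~\ref{app:box}) gives
\begin{align}
C&=\frac{\lambda^4F(r)}{128\pi^2M^2},\label{eq:CS}\\
F(r)&=\int_0^\infty\!\frac{t^2\,dt}{(1+t)^2(t+r)^2}=\frac{1-r^2+2r\ln r}{(1-r)^3}.\nonumber
\end{align}
The function $F$ decreases from $F(0)=1$. The mass must therefore satisfy
\begin{equation}\label{eq:limS}
M\ge\frac{M_0\,\lambda^2\sqrt{F(r)}}{8\sqrt2\,\pi}.
\end{equation}
With several nondegenerate RHNs and complex couplings, different boxes can cancel, and Eq.~\eqref{eq:align} alone is not enough. We bound this cancellation in Appendix~\ref{app:general}.

\subsection{The vector doublet at tree level}\label{sec:tree}
\noindent
We choose canonically normalised real gauge fields with definite masses and absorb the gauge couplings into their Hermitian generators $T_k$. We write all fermions as left-handed Weyl fields and all scalars as real fields with vacuum expectation value $v$. The massive vectors then obey
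\begin{equation}\label{eq:mass}
(T_kv)^\dagger(T_lv)=M_k^2\,\delta_{kl},
\end{equation}
while the SM generators annihilate $v$.

The component $\chi_\alpha$ enters the covariant derivative as $\chi_\alpha E+\chi_\alpha^\dagger E^\dagger$, where $E=(T_1+iT_2)/\sqrt2$ is formed from two generators of mass $M$. By Eq.~\eqref{eq:mass},
\begin{equation}\label{eq:Ev}
\|Ev\|=\|E^\dagger v\|=M.
\end{equation}
Let $g_*$ be the operator norm of $E$ on the scalars. It is the largest gauge coupling of $\chi_\alpha$ to a pair of scalars. For a fundamental representation of $SU(n)$, it equals $g/\sqrt2$.

\emph{A sum rule for the couplings.} The commutator $X=[E,E^\dagger]$ belongs to the gauge algebra. Hence
\begin{equation}\label{eq:X}
X=\sum_kf_kT_k+X_{\rm SM},
\end{equation}
where the $f_k$ are real, the sum runs over the massive vectors, and $X_{\rm SM}$ is a SM generator. On a quark state,
\begin{equation}
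\langle Q_\alpha|X|Q_\alpha\rangle=\|E^\dagger Q_\alpha\|^2-\|EQ_\alpha\|^2.
\end{equation}
The state $EQ_\alpha$ carries two identical colour-triplet indices. It would be a sextet, so it vanishes. The first term is the sum of the squared couplings of $\chi_\alpha$ to that quark. We call it $\Lambda_e^2$ for $Q_e$ and $\Lambda_\perp^2$ for $Q_\perp$, and define
\begin{equation}
\delta_k=\langle Q_{e\alpha}|T_k|Q_{e\alpha}\rangle-\langle Q_{\perp\alpha}|T_k|Q_{\perp\alpha}\rangle.
\end{equation}
Since $X_{\rm SM}$ is flavour blind, Eq.~\eqref{eq:X} gives
\begin{equation}\label{eq:sum1}
\sum_kf_k\delta_k=\Lambda_e^2-\Lambda_\perp^2.
\end{equation}
Thus, some of the heavy vectors must distinguish the generations.

\emph{A sum rule for the masses.} These vectors cannot be made arbitrarily heavy at fixed $f_k$. Applying Eq.~\eqref{eq:X} to $v$ gives $\sum_kf_k^2M_k^2=\|Xv\|^2$. The triangle inequality and Eq.~\eqref{eq:Ev} give
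\begin{equation}
\|Xv\|\le\|EE^\dagger v\|+\|E^\dagger Ev\|\le2g_*M.
\end{equation}
Therefore,
\begin{equation}\label{eq:sum2}
\sum_kf_k^2M_k^2\le4g_*^2M^2.
\end{equation}

\emph{The amplitude.} A scalar can contribute to $C$ at tree level only by coupling to $Q_\alpha Q_\alpha$, which again requires a sextet. This leaves vector exchange. The flavour-changing coupling of the $k$th vector is $\delta_ke_ie_j^*$, so
\begin{equation}\label{eq:Ctree}
C=\frac12\sum_k\frac{\delta_k^2}{M_k^2}.
\end{equation}
The Cauchy-Schwarz inequality, applied to Eq.~\eqref{eq:sum1}, reads $(\Lambda_e^2-\Lambda_\perp^2)^2\le2C\sum_kf_k^2M_k^2$. With Eq.~\eqref{eq:sum2}, we obtain our first main result:
\begin{equation}\label{eq:main1}
\boxed{\;C\ge\frac{(\Lambda_e^2-\Lambda_\perp^2)^2}{8g_*^2M^2}\;}
\end{equation}
The model in Appendix~\ref{app:su7} approaches twice this value. Hence, no general bound of this form can improve the mass limit by more than $\sqrt2$.

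In Class~I, we have $\Lambda_\perp=0$ and $\Lambda_e\ge\Lambda$. With the usual perturbativity condition $g_*^2\le4\pi$, we find
\begin{equation}\label{eq:limI}
M\ge\frac{M_0\Lambda^2}{2\sqrt2\,g_*}\ge\frac{M_0\Lambda^2}{\sqrt{32\pi}}.
\end{equation}
A more weakly coupled completion gives a stronger limit.

\subsection{The vector doublet at one loop}\label{sec:loop}
\noindent
Equation~\eqref{eq:main1} can be evaded by adding fermions that make $\Lambda_\perp\approx\Lambda_e$. If the LQ is still to decay only to $Q_e$, the added fermions must be heavier than the LQ. Class~II describes this situation, and we now show that the required mass splitting spoils the GIM cancellation. We work in the 't~Hooft-Feynman gauge and split the zero-momentum amplitude into three parts.

\begin{enumerate}
\item[(a)] \textbf{One-boson-reducible graphs.} These sum to $\frac12\Gamma^T\Pi^{-1}\Gamma$. Here, $\Gamma_k$ is the real, loop-corrected value of $\delta_k$, and $\Pi$ is the corrected mass-squared matrix of the heavy vectors. Since $\Pi$ is positive in a perturbative theory, this part is nonnegative. The SM gauge bosons do not contribute at dimension six, because their flavour-changing vertices vanish at zero momentum. The same holds for the chirality-conserving vertices of scalars.

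\item[(b)] \textbf{Boxes with internal quarks.} Each quark line gives the difference between $Q_e$ and $Q_\perp$ of a product of two couplings. This difference is linear in the $\delta_k$ (and their partners under the SM gauge group). These boxes are therefore quadratic in the $\delta_k$. They are a relative one-loop correction to the positive form in Eq.~\eqref{eq:Ctree} and cannot change its sign.

\item[(c)] \textbf{LQ boxes.} Every pair of LQs, including the Goldstone modes, contributes an absolute square with a positive weight (Appendix~\ref{app:box}).
\end{enumerate}

\noindent
Hence, up to higher orders, $C$ is at least as large as the boxes made of $\chi_\alpha$ and its own Goldstone boson.

Let $a$ label the fermions that $\chi_\alpha$ connects to $Q_e$ ($\sigma_a=+1$) or to one chosen $Q_\perp$ ($\sigma_a=-1$). We denote their couplings by $\Lambda_a$ and set $r_a=m_a^2/M^2$. Gauge invariance fixes the Goldstone couplings to be $\Lambda_am_a/M$. Then, Eq.~\eqref{eq:master} gives
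\begin{equation}\label{eq:Cbox}
C\ge\frac{1}{32\pi^2M^2}\int_0^\infty\!\frac{dt}{(1+t)^2}\left[P^2+\frac{t(8+t)}{4}R^2\right],
\end{equation}
where
\begin{equation}
P=\sum_a\frac{\sigma_a|\Lambda_a|^2\,t}{t+r_a},\qquad R=\sum_a\frac{\sigma_a|\Lambda_a|^2\,r_a}{t+r_a}.
\end{equation}
The terms in $P$ or $R$ can cancel. However, consider the combination
\begin{equation}\label{eq:key}
P-tR=\sum_a\sigma_a(1-r_a)\frac{|\Lambda_a|^2\,t}{t+r_a}.
\end{equation}
The light RHNs have $\sigma_a=+1$ and $r_a\le r<1$. The heavy fermions have $\sigma_a=-1$ and $r_a\ge1$. Every term is therefore nonnegative, and keeping only the light ones gives
\begin{equation}
P-tR\ge\Lambda^2\,\frac{(1-r)\,t}{t+r}.
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
(P-tR)^2\le\left[P^2+\frac{t(8+t)}4R^2\right]\frac{8+5t}{8+t}.
\end{equation}
Inserting both into Eq.~\eqref{eq:Cbox}, we obtain our second main result:
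\begin{equation}\label{eq:main2}
\boxed{\;C\ge\frac{\Lambda^4\,G(r)}{32\pi^2M^2}\;}
\end{equation}
where
\begin{equation}
G(r)=(1-r)^2\int_0^\infty\!\frac{8+t}{8+5t}\,\frac{t^2\,dt}{(1+t)^2(t+r)^2}.
\end{equation}
This bound does not involve $g_*$, or the number, masses and couplings of the heavy fermions.

The substitution $u=t/(1+t)$ gives
\begin{equation}
G(0)=\int_0^1\frac{8-7u}{8-3u}\,du=\frac73-\frac{32}9\ln\frac85=0.662.
\end{equation}
For comparison, an exact GIM mechanism with $r=0$ and a single partner of mass $M$ gives $3/4$, so little is lost in the inequalities. Since $(8+t)/(8+5t)\le1$, we also have $G(0)-G(r)/(1-r)^2\le1-F(r)$. The Class~II limit is therefore
\begin{equation}\label{eq:limII}
M\ge\frac{M_0\Lambda^2}{4\sqrt2\,\pi}\,(1-r)\sqrt{F(r)-0.338}.
\end{equation}

\begin{table*}[t]
\caption{Lower limits on the LQ mass (in TeV) from existing meson-mixing data, for $M_{\nu_R}=500$ GeV and $M\ge1$ TeV. Class~I assumes $g_*^2\le4\pi$. The last column shows the $5\sigma$ HL-LHC reach of Ref.~\cite{Bhaskar:2023xkm} for the up- and down-aligned models ($\kappa=0$ for the vector at unit coupling). For coupling $2$, it shows the largest discovery reach quoted there.}
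\label{tab:limits}
\begin{tabular*}{\textwidth}{l@{\extracolsep{\fill}}ccccc}
\hline
Model & $\lambda$ or $\Lambda$ & Any alignment & Up-aligned & Down-aligned & HL-LHC\\
\hline\hline
$\tilde R_2$, Eq.~\eqref{eq:limS} & 1 & 3.4 & 6.4 & 7.9 & 1.9, 1.9\\
 & 2 & 14 & 26 & 32 & $\lesssim3$\\
\hline
$\tilde V_2$, Class I, Eq.~\eqref{eq:limI} & 1 & 13 & 23 & 28 & 2.5, 3.0\\
 & 2 & 51 & 93 & 110 & $\lesssim4$\\
\hline
$\tilde V_2$, Class II, Eq.~\eqref{eq:limII} & 1 & 5.6 & 10 & 13 & 2.5, 3.0\\
 & 2 & 23 & 43 & 52 & $\lesssim4$\\
\hline
\end{tabular*}
\end{table*}

\section{Limits and HL-LHC Prospects}\label{sec:limits}
\noindent
We collect the limits in Table~\ref{tab:limits}. The right sides of Eqs.~\eqref{eq:limS} and \eqref{eq:limII} increase with $M$, and they exceed $1$ TeV at $M=1$ TeV for the couplings shown. Iterating from that point excludes the whole interval up to the tabulated value. The entries are leading-order results. Including the QCD running between $1$ TeV and a matching scale as high as $100$ TeV would lower them by about $5\%$.

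At unit coupling, and for the same alignments, the limits exceed the discovery reach of Ref.~\cite{Bhaskar:2023xkm} by factors of $3.4$--$4.1$ for the scalar, about $9$ for the Class~I vector, and about $4$ for the Class~II vector. The choice of significance or of $\kappa$ is unlikely to matter on this scale. For the singlet LQs of that paper, going from $5\sigma$ to $2\sigma$, or from $\kappa=0$ to $1$, adds only $0.2$--$0.3$ TeV.

The first line of Eq.~\eqref{eq:M0} also covers first-generation doublets. The limits pass $10$ TeV, the largest reach quoted in Ref.~\cite{Duraikandan:2024kcy}, once $\lambda\ge1.7$, $\Lambda\ge0.9$ (Class~I) or $\Lambda\ge1.4$ (Class~II).

In Ref.~\cite{Saha:2026}, a down-aligned coupling $Z_{11}$ connects $\tilde R_2$ to a $50$ GeV Majorana RHN. The Majorana loop function of Appendix~\ref{app:box} exceeds $0.95$ there, so $M>7.8\,Z_{11}^2$ TeV. This excludes the benchmark $Z_{11}=1$ over the entire $1$--$4$ TeV range.

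We can also read the limits as bounds on the couplings. For any alignment, a $2$ TeV scalar needs $\lambda<0.8$. A $3$ TeV vector needs $\Lambda<0.49$ in Class~I and $\Lambda<0.77$ in Class~II. The region of large couplings, where single production and $t$-channel exchange extend the collider reach the most, is thus closed for the doublets. At small couplings, mixing gives no limit and QCD pair production remains the best probe.

The formulas for $C$ also hold for the weak-singlet LQs, with $Q$ replaced by $u_R$ or $d_R$. Right-handed quarks can be aligned exactly, so no unconditional mass limit follows. Instead, we obtain a condition on the misalignment angle $\theta_R$ between the first two generations, $|\sin\theta_R\cos\theta_R|\le\sqrt{\bar z/C}$. Take unit coupling and the projected exclusion masses of Ref.~\cite{Bhaskar:2023xkm}, about $2$ TeV for the scalars and $2.4$ TeV for the vectors. The condition is then $|\theta_R|\lesssim0.08$ for the scalars and $|\theta_R|\lesssim0.02$ for the Class~I vectors. A misalignment of Cabibbo size is excluded.

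The vector bounds rely on the conditions of Sec.~\ref{sec:classes}. Gauge bosons that carry flavour can cancel one another, as a degenerate horizontal $SU(2)$ triplet does. If $\Lambda_\perp\approx\Lambda_e$ and the spectrum falls outside Class~II, we have not ruled out cancellations among the boxes. Composite vectors and the effective theory with $\kappa=0$ also lie outside our derivation. Finally, Eq.~\eqref{eq:data} assumes no tuned cancellation against the SM contribution.

\section{Summary and Conclusions}\label{sec:conclu}
\noindent
In this paper, we bounded the doublet LQs that offer the best projected reach for RHN pair production. We obtained two lower bounds on the mixing amplitude of the vector doublet without choosing a gauge group. The first follows from two sum rules for the commutator of the LQ generators. The second follows because the RHN is lighter than the LQ while its GIM partners are heavier, so that their contributions to Eq.~\eqref{eq:key} add.

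For a light RHN and any alignment within the first two generations, existing data require
\begin{equation}
M\gtrsim\begin{cases}
3.6\,\lambda^2~{\rm TeV},&\tilde R_2,\\
13\,\Lambda^2~{\rm TeV},&\tilde V_2\ \text{(Class I)},\\
5.9\,\Lambda^2~{\rm TeV},&\tilde V_2\ \text{(Class II)}.
\end{cases}
\end{equation}
For couplings of one or more, these limits lie beyond the second-generation HL-LHC discovery reach, by an order of magnitude in the strongest cases. They do not improve the reach for small couplings or for exactly aligned singlets. Those are the cases that LHC searches for LQ-induced RHN pairs should target.

\appendix
\section{The box diagrams}\label{app:box}
\noindent
Consider LQs $B$ and Dirac fermions $N_a$ of a common lepton number. A scalar couples as $g^i_{Ba}\bar Q_{i\alpha}N_{aR}B$ and a vector as $g^i_{Ba}\bar Q_{i\alpha}\gamma^\mu N_{aL}B_\mu$. Baryon- and lepton-number conservation forbids crossed boxes.

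Let $p$ be the Euclidean loop momentum. Each fermion line contributes its momentum term if the two bosons have the same spin, and its mass term otherwise. The measure is $p^2dp^2/16\pi^2$, the angular average gives a factor of $p^2/4$ when two momenta appear, and the identical currents give a factor of $1/2$. For two vectors, we use
\begin{equation}
\gamma^\mu\gamma^\nu\gamma^\rho P_L\otimes\gamma_\rho\gamma_\nu\gamma_\mu P_L=4\,\gamma^\mu P_L\otimes\gamma_\mu P_L.
\end{equation}
In the 't~Hooft-Feynman gauge, the result is
\begin{equation}\label{eq:master}
z_{ij}=\frac1{128\pi^2}\int_0^\infty\!dp^2\sum_{B,B'}\frac{w_{BB'}\,h^{ij}_{BB'}h^{ij}_{B'B}}{(p^2+M_B^2)(p^2+M_{B'}^2)},
\end{equation}
where the sum is over ordered pairs and
\begin{equation}
h^{ij}_{BB'}=\sum_a\frac{g^i_{Ba}\,g^{j*}_{B'a}\,n_a}{p^2+m_a^2}.
\end{equation}
The factors $(w,n_a)$ are $(1,p^2)$ for two scalars, $(4,p^2)$ for two vectors and $(4p^2,m_a)$ for one of each.

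With the $U(2)$ symmetry, $h^{ij}=(h^e-h^\perp)e_ie_j^*$ for $i\neq j$. Moreover, $h^{e}_{B'B}=(h^{e}_{BB'})^*$, and likewise for $h^\perp$. Each pair therefore adds a positive multiple of $|h^e_{BB'}-h^\perp_{BB'}|^2$ to $C$. A single scalar gives Eq.~\eqref{eq:CS}. A vector and its Goldstone boson give $4P^2+8tR^2+t^2R^2$ with $t=p^2/M^2$, which is Eq.~\eqref{eq:Cbox}.

As a check, take one massive and one massless fermion with equal couplings and opposite $\sigma_a$. The integral in Eq.~\eqref{eq:Cbox} then reduces to the Inami-Lim function~\cite{Inami:1980fz},
\begin{equation}
S_0(x)=\int_0^\infty\!dt\,\frac{x^2\,(1+2t+t^2/4)}{(1+t)^2(t+x)^2},
\end{equation}
with the known values $S_0\to x$ at small $x$, $S_0(1)=3/4$, and $S_0\to x/4$ at large $x$.

For a scalar LQ and a Majorana RHN, the crossed box replaces $t^2$ by $t(t-2r)$ in the integrand of $F(r)$~\cite{Arnan:2016cpy}.

\section{An explicit completion}\label{app:su7}
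\noindent
By analogy with Ref.~\cite{DiLuzio:2017vat}, consider the group $SU(7)\times SU(3)'\times SU(2)'\times U(1)'$. The SM fermions are charged under the primed factors as usual. We add a vectorlike $\mathbf7$ with $Y'=1/7$. The hypercharge is $Y'+{\rm diag}(1,\dots,1,-6)/42$, so this $\mathbf7$ contains a quark doublet and a singlet. The doublet mixes with $Q_e$ by an angle with sine $s$, and the singlet mixes with $\nu_R^c$.

Two scalars break the group to the SM. The first is a $(\bar{\mathbf7},\mathbf3,\mathbf2,1/42)$ whose vacuum value is $v_6$ times the $6\times6$ identity. The second is a $(\bar{\mathbf7},\mathbf1,\mathbf1,-1/7)$ with vacuum value $v_1$. With $g$ the $SU(7)$ coupling,
\begin{equation}
M^2=\frac{g^2}2(v_6^2+v_1^2),\quad g_*=\frac g{\sqrt2},\quad\Lambda_e=\frac{gs}{\sqrt2},
\end{equation}
and $\Lambda_\perp=0$. The model is in Class~I. The heavy vectors in the adjoint of $SU(6)$ and the heavy singlet give the two terms of
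\begin{equation}
C=s^4\left[\frac5{24v_6^2}+\frac1{24(v_6^2+6v_1^2)}\right].
\end{equation}
As $v_1/v_6\to0$, this tends to $\Lambda_e^4/(4g_*^2M^2)$, which is twice the bound in Eq.~\eqref{eq:main1}.

\section{General couplings of the scalar}\label{app:general}
\noindent
Let $\tilde R_2$ couple the first two doublets to any number of RHNs with $r_a\le r$, through arbitrary vectors $y_a\in\mathbb C^2$. Let $\lambda^2$ and $\epsilon^2\lambda^2$ be the summed squared couplings to $Q_e$ and to $Q_\perp$. We define $\langle f\rangle=\int_0^\infty f\,dt/(1+t)^2$ and
\begin{equation}
\varphi_a=\frac t{t+r_a},\quad H=\sum_ay_ay_a^\dagger\varphi_a,\quad Y=\langle H\rangle.
\end{equation}
In either mass basis, Eq.~\eqref{eq:master} becomes
\begin{equation}\label{eq:split}
128\pi^2M^2z_{12}=Y_{12}^2+\langle(H_{12}-Y_{12})^2\rangle.
\end{equation}

The mean of $\varphi_a$ lies between $A=(1-r+r\ln r)/(1-r)^2$ and $1$. Its variance is at most
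\begin{equation}
\langle(1-\varphi_a)^2\rangle\le\int_0^\infty\frac{r_a^2\,dt}{(t+r_a)^2}=r_a\le r.
\end{equation}
With $\tau=\sqrt r/A$, the triangle and Cauchy-Schwarz inequalities give
\begin{equation}
\langle|H_{12}-Y_{12}|^2\rangle\le r\Big(\sum_a|y_{1a}y_{2a}|\Big)^2\le\tau^2Y_{11}Y_{22}.
\end{equation}
Since $Y_{11}Y_{22}=|Y_{12}|^2+\det Y$, Eq.~\eqref{eq:split} implies, for $\tau<1$,
\begin{equation}
\sqrt{1-\tau^2}\,|Y_{12}|\le8\sqrt2\,\pi M\sqrt{|z_{12}|}+\tau\sqrt{\det Y}.
\end{equation}

We add this inequality for the two mass bases and use Eq.~\eqref{eq:align}. With $\eta^2=\epsilon^2/A$, we have $Y_{ee}\ge A\lambda^2$ and $Y_{\perp\perp}\le\eta^2Y_{ee}$. Hence $\delta Y\ge(1-\eta^2)Y_{ee}$ and $\det Y\le\eta^2Y_{ee}^2$. It follows that
\begin{equation}
M\ge\frac{M_0\lambda^2A}{8\sqrt2\,\pi}\left[(1-\eta^2)\sqrt{1-\tau^2}-\frac{2\tau\eta}{s_Cc_C}\right],
\end{equation}
with $M_0=128$ TeV. For example, take $\lambda=2$, $\epsilon^2=0.05$ and RHNs no heavier than $500$ GeV. All masses from $2$ to $12$ TeV are then excluded, whatever the phases and the RHN mass splittings.

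\end{document}
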